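\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\La}{\Lambda}
\newcommand{\Ls}{\Lambda(G)_{S^*}}
\newcommand{\MH}{\mathfrak{M}_H(G)}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\lih}{\mathfrak{h}}
\newcommand{\ga}{\gamma}
\newcommand{\gb}{\bar{\gamma}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Nm}{\mathrm{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Characteristic Elements with Trivial Values]{Characteristic Elements with Trivial Values in Noncommutative Iwasawa Theory}
\author{Claude}
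\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R23; Secondary 19B28, 16S34}

\begin{abstract}
For a class of compact $p$-adic Lie groups containing the false Tate
group and the open subgroups of $GL_2(\Z_p)$ without $p$-torsion, we
construct non-integral elements in $K_1$ of the localized Iwasawa
algebra whose value at every continuous representation is $1$. This
disproves the integrality conjecture of Coates, Fukaya, Kato, Sujatha
and Venjakob in all four of its cases. We also give counterexamples
among the characteristic elements of modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact $p$-adic Lie group without $p$-torsion and $H$ a
closed normal subgroup with $\Gamma=G/H\simeq\Z_p$. In their
formulation of the $GL_2$ main conjecture, J.~Coates, T.~Fukaya,
K.~Kato, R.~Sujatha and O.~Venjakob \cite{CFKSV} localize the Iwasawa
algebra $\La(G)$ at a canonical Ore set $S^*$. Both $p$-adic
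$L$-functions and characteristic elements of modules then belong to
the group $K_1(\Ls)$. An element $\xi$ of this group is studied
through its values: every continuous representation $\rho$ of $G$
assigns to it a fraction $\Phi'_\rho(\xi)$ of power series in one
variable. For a characteristic element these are, up to units, the
twisted Akashi series (cf. \cite{CSS}). Conjecture 4.8 of \cite{CFKSV}
predicts that the values decide whether $\xi$ is integral and whether
it is a unit, before and after inverting $p$, and that Artin
representations suffice for this. For $G=\Z_p^d$ this follows from
Weierstrass preparation. The characteristic elements of $p$-torsion
modules were computed, and their integrality studied, by Ardakov and
Wadsley \cite{AW}. Kato \cite{Kat}, Ritter and Weiss \cite{RW} and
Kakde \cite{Kak} describe $K_1$ of Iwasawa algebras, modulo $SK_1$, by
congruences between values. After localization their method controls
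the values of an element, but it does not recover from them the image
of the element in $K_0$.

We show that this image cannot be recovered, and that the conjecture
is false. To our knowledge no counterexample was known before.

\begin{mainthm}
Let $p$ be odd. Suppose that the Lie algebra of $G$ contains elements
$x\notin{\rm Lie}\,H$ and $y\neq 0$ with $[x,y]=y$. Then $K_1(\Ls)$
has a free abelian subgroup $U$ of rank $2^{\aleph_0}$ such that
$\Phi'_\rho(\xi)=1$ for all $\xi\in U$ and all continuous
representations $\rho$, while no $\xi\neq 1$ in $U$ is represented by
an element of $\La(G)[1/p]$. The boundary map to $K_0(\MH)$ is
injective on $U$.
\end{mainthm}

The hypothesis holds for the nonabelian group $\Z_p\rtimes\Z_p$ of the
false Tate curve extension and for open subgroups of $GL_n(\Z_p)$,
$n\geq 2$. Over these groups an interpolation formula therefore
determines neither a $p$-adic $L$-function nor its class in $K_0$. This
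does not conflict with the existence of an element having prescribed
values \emph{and} prescribed class, which is what \cite{RW} and
\cite{Kak} prove for totally real fields.

The method has a point in common with Schmidt's proof of Auslander regularity for
distribution algebras (\cite{S}, Sect. 6-7). There a completed group
algebra is examined through the subalgebras attached to the lower
$p$-series. It is finite free over each of them, and they are
controlled by commutative graded rings. We use this series in two ways.
First, we perturb an element $1-\ga$ by terms placed in deeper and
deeper members of the series, in such a way that an irreducible
representation of a two-dimensional subgroup detects at most one term.
The terms can then be redistributed between two factors without
changing any value. Second, we distinguish the resulting modules by
their coinvariants far down the series, where the graded ring shows
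that modules of rank zero are negligible.

The paper is arranged as follows. Section 2 recalls the conjecture.
Section 3 gives a criterion, in terms of the lower $p$-series, for two
modules to have no constituent in common. In section 4 we compute with
modules induced from a subgroup $\Z_p\rtimes\Z_p$, and in section 5 we
deduce the theorem. Section 6 treats characteristic elements of actual
modules. We exhibit a module all of whose twisted Akashi series are
units but which has no integral characteristic element. We also
exhibit a module over $GL_2(\Z_p)$ whose Akashi series are integral at
all Artin twists and have a pole at another twist. Hence dividing
$K_1(\Ls)$ by the elements with trivial values does not repair the
conjecture.

\medskip\noindent{\it Notations.} The prime $p$ is odd and $G,H,\Gamma$
are as above. We write $\lie,\lih$ for the Lie algebras of $G,H$ and
$\bar g$ for the image of $g\in G$ in $\Gamma$. We put
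$\La(G)=\Z_p[[G]]$ and ${}^ga=gag^{-1}$. Modules are left modules. The
letter $O$ denotes the ring of integers in a finite extension of
$\Q_p$, and $Q_O(\Gamma)$ is the fraction field of
$\La_O(\Gamma)=O[[\Gamma]]$.

\section{The localized $K_1$ and its values}

We collect what we need from \cite{CFKSV}, Sect. 2-4.

Let $S$ be the set of $f\in\La(G)$ such that $\La(G)/\La(G)f$ is
finitely generated over $\La(H)$, and let $S^*=\bigcup_np^nS$. Both are
left and right Ore sets of non-zero divisors. A finitely generated
$\La(G)$-module $M$ is $S^*$-torsion if and only if $M/M(p)$ is
finitely generated over $\La(H)$, where $M(p)$ is the $p$-power
torsion. These modules form the abelian category $\MH$. There is an
exact sequence
\begin{equation}\label{loc}
K_1(\La(G))\longrightarrow K_1(\Ls)\stackrel{\partial}{\longrightarrow}
K_0(\MH)\longrightarrow 0.
\end{equation}
Let $\alpha:\Ls^\times\rightarrow K_1(\Ls)$ be the canonical map. Then
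$\partial\alpha(f)=[\La(G)/\La(G)f]$ for $f\in\La(G)\cap\Ls^\times$.
Since $\La(G)$ is semilocal, the kernel of $\partial$ is
$\alpha(\La(G)^\times)$. A preimage of the class $[M]$ is called a
\emph{characteristic element} of $M$.

Let $\rho:G\rightarrow GL_n(O)$ be continuous. The map
$g\mapsto\rho(g)\bar g$ extends to a ring homomorphism
$\Phi_\rho:\Ls\rightarrow M_n(Q_O(\Gamma))$, which induces
$\Phi'_\rho:K_1(\Ls)\rightarrow Q_O(\Gamma)^\times$. For
$f\in\Ls^\times$ we abbreviate
\[D_\rho(f):=\det\Phi_\rho(f)=\Phi'_\rho(\alpha(f)).\]
The value of $\Phi'_\rho(\xi)$ at the trivial character of $\Gamma$,
which may be $\infty$, is written $\xi(\rho)$. If $B\subseteq G$ is a
closed subgroup and $f\in\La(B)$, then $\det\Phi_\rho(f)$ is the product
of the corresponding determinants for the composition factors of
$\rho|_B$ over $\Qb$. We call $\rho$ an \emph{Artin representation} if
its image is finite.

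Conjecture 4.8 of \cite{CFKSV} has four cases. For $R=\Z_p$ and for
$R=\Q_p$ it asserts the equivalence of the following conditions, tensor
products being over $\Z_p$:
\begin{itemize}
\item[(a)] $\xi\in\alpha\big((R\otimes\La(G))\cap\Ls^\times\big)$;
\item[(b)] $\xi(\rho)\in R\otimes O$ for all continuous $\rho$;
\item[(c)] $\Phi'_\rho(\xi)\in R\otimes\La_O(\Gamma)$ for all continuous $\rho$;
\item[(d)] $\Phi'_\rho(\xi)\in R\otimes\La_O(\Gamma)$ for all Artin representations $\rho$.
\end{itemize}
We call these the two \emph{integrality cases}. In the two \emph{unit
cases} the rings $R\otimes\La(G)$, $R\otimes O$ and
$R\otimes\La_O(\Gamma)$ are replaced by their unit groups. We say that
$\xi$ is \emph{weakly integral} if it satisfies (a) as displayed with
$R=\Q_p$. In each of the four cases condition (a) implies weak
integrality.

\begin{lemma}\label{inS}
If $\ga\in G\setminus H$ and $w\in\La(H)^\times$ then $1-w\ga\in S$.
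\end{lemma}
\begin{proof}
The closed subgroup $G'$ generated by $H$ and $\ga$ is open and normal
in $G$. Let $v$ be the class of $1$ in $M'=\La(G')/\La(G')(1-w\ga)$.
Since $\ga v=w^{-1}v$, the compact submodule $\La(H)v$ is stable under
$\ga$, hence under $G'$. So it equals $M'$. The module
$\La(G)\otimes_{\La(G')}M'$ is a finite sum of conjugates of $M'$ and is
thus finitely generated over $\La(H)$.
\end{proof}

\section{Lower $p$-series and generic constituents}

In this section we assume $d:=\dim H\geq 1$. We fix an element
$\ga\in G$ and an open uniform subgroup $H^0\subseteq H$ which is normal
in $G$ (\cite{DDMS}, Cor. 4.3 and 8.34). Let
\[H^0\supseteq H^1\supseteq H^2\supseteq\dots,\qquad H^n=(H^0)^{p^n},\]
be its lower $p$-series. Each $H^n$ is normal in $G$ and has index
$p^{dn}$ in $H^0$.

The ring $\La(H^0)$ is a noetherian domain (\cite{DDMS}, Cor. 7.25).
Let $Q$ be its skew field of fractions and put
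$\rk M:=\dim_QQ\otimes_{\La(H^0)}M$. On $\MH$ this function is finite
and additive, and it vanishes on $p$-power torsion modules. The modules
of rank zero form a Serre subcategory of $\MH$. In the quotient category
every nonzero object has positive rank, so every object has finite
length. We call the composition factors of $M$ in the quotient category
its \emph{generic constituents}. Let $Z(G)$ be the free abelian group on
the isomorphism classes of simple objects. Composing $\partial$ with the
natural map gives a homomorphism
\[\cl:K_1(\Ls)\longrightarrow Z(G),\]
and the rank extends to a homomorphism $\rk:Z(G)\rightarrow\Z$.

\begin{lemma}\label{effective}
If $\xi$ is weakly integral and $\rk\cl(\xi)=0$ then $\cl(\xi)=0$.
\end{lemma}
\begin{proof}
Write $\xi=\alpha(p^{-k}f)$ with $f\in\La(G)\cap\Ls^\times$. The module
$\La(G)/p\La(G)$ has rank zero, so $\cl(\xi)$ is the class of the module
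$\La(G)/\La(G)f$. This module has rank zero by assumption.
\end{proof}

For a finitely generated $\La(H^0)$-module $M$ we put
\[V_n(M):=\Qb\otimes_{\Z_p}M_{H^n}.\]
This is a right exact functor to finite dimensional vector spaces. The
following estimate is due to Harris \cite{H}. We include the proof by
graded rings.

\begin{lemma}\label{harris}
We have $\dim V_n(M)=\rk M\cdot p^{dn}+O(p^{(d-1)n})$.
\end{lemma}
\begin{proof}
Write $\La=\La(H^0)$ and first let $M=\La/\La w$ with $w\neq 0$.
Dividing $w$ by a power of $p$ does not change $V_n(M)$, so we may
assume that $w$ has nonzero image $\bar w$ in $\F[[H^0]]$. The graded
ring of $\F[[H^0]]$ for the augmentation filtration is
$\F[X_1,\dots,X_d]$. Here $X_i$ is the principal symbol of $h_i-1$ and
$h_1,\dots,h_d$ are topological generators of $H^0$ (\cite{DDMS},
Thm. 7.24). The element $h_i^{p^n}-1=(h_i-1)^{p^n}$ of the subalgebra
$\F[[H^n]]$ has symbol $X_i^{p^n}$. Let $\sigma$ be the symbol of
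$\bar w$. Then
\[\dim V_n(M)\leq\dim_{\F}M_{H^n}/p\leq
\dim_{\F}\F[X_1,\dots,X_d]/(\sigma,X_1^{p^n},\dots,X_d^{p^n}).\]
The last quotient is spanned by the monomials with exponents $<p^n$
which are not divisible by the lexicographically leading monomial of
$\sigma$. There are at most $\deg(\sigma)\,p^{(d-1)n}$ of them.

Every finitely generated torsion module is a quotient of a finite sum
of such modules, so the assertion holds in rank zero. If $M$ has rank
$r$, there are maps $\La^r\rightarrow M$ and $M\rightarrow\La^r$ with
torsion cokernels. Applying $V_n$ to them gives the upper and the lower
bound.
\end{proof}

Now let $M$ be a $\La(G)$-module which is finitely generated over
$\La(H)$. Then $\ga$ acts on $V_n(M)$. Counting with multiplicities, let
$t_n(M)$ be the number of eigenvalues of $\ga$ which are roots of unity,
and let $s_n(M)$ be the number of the other eigenvalues.

\begin{lemma}\label{subquot}
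If $Y$ is a subquotient of $M$ then $t_n(Y)\leq t_n(M)+O(p^{(d-1)n})$.
The same holds for $s_n$.
\end{lemma}
\begin{proof}
For a quotient this follows from right exactness. For a submodule $Y$
the kernel of the $\ga$-equivariant map $V_n(Y)\rightarrow V_n(M)$ has
dimension
\[\dim V_n(Y)-\dim V_n(M)+\dim V_n(M/Y).\]
This is $O(p^{(d-1)n})$ by Lem. \ref{harris} and the additivity of the
rank.
\end{proof}

\begin{proposition}\label{separate}
Let $M,M'$ be $\La(G)$-modules, finitely generated over $\La(H)$, with
\[\liminf_{n\rightarrow\infty}\,p^{-dn}\big(t_n(M)+s_n(M')\big)=0.\]
Then $M$ and $M'$ have no generic constituent in common.
\end{proposition}
\begin{proof}
A common constituent is an isomorphism, in the quotient category,
between subquotients $X$ of $M$ and $X'$ of $M'$ of positive rank. It is
represented by a homomorphism from a submodule of $X$ to a quotient of
$X'$. The image $Y$ has positive rank and is a subquotient of both $M$
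and $M'$. By Lem. \ref{subquot}
\[\dim V_n(Y)=t_n(Y)+s_n(Y)\leq t_n(M)+s_n(M')+O(p^{(d-1)n}).\]
Lem. \ref{harris} now gives $\rk Y=0$, a contradiction.
\end{proof}

\section{Modules induced from the false Tate group}

We consider the following condition on the pair $(G,H)$.

\medskip\noindent{\it Condition {\rm (K)}: There are
$x\in\lie\setminus\lih$ and $0\neq y\in\lie$ with $[x,y]=y$.}

\medskip\noindent It holds for the Galois groups of Kummer extensions,
i.e. for open subgroups of $\Z_p^m\rtimes\Z_p^\times$, $m\geq 1$, with
$\lih=\Q_p^m$. It also holds whenever $\lie$ contains a subalgebra
$\mathfrak{sl}_2(\Q_p)$ with standard basis $e,h,f$. Indeed, this
subalgebra lies in $\lih$, and by complete reducibility it commutes with
some $x_0\notin\lih$. One takes $x=x_0+h/2$ and $y=e$.

Assume (K). Exponentiating small multiples of $x$ and $y$ gives elements
$\ga\in G\setminus H$ and $h\in H$, each topologically generating a copy
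of $\Z_p$, such that
\[\ga h\ga^{-1}=h^u,\qquad u\in 1+p^c\Z_p^\times\]
for some $c\geq 1$. Let $A$ be the closed subgroup generated by $h$ and
$B$ the one generated by $h$ and $\ga$. Then $B\simeq\Z_p\rtimes\Z_p$
and $B\cap H=A$. After replacing $h$ by a power of itself and $H^0$ by a
member of its lower $p$-series we may assume $h\in H^0\setminus H^1$.
Since $H^0$ is uniform this gives
\begin{equation}\label{cap}
B\cap H^n=A^{p^n}\qquad\text{for all }n\geq 0.
\end{equation}
We apply section 3 with this $\ga$ and this $H^0$.

Let $\mathfrak m$ be the maximal ideal of $\La(A)$. For
$w\in 1+\mathfrak m$ put
\[L_w:=\La(B)/\La(B)(1-w\ga),\qquad M_w:=\La(G)/\La(G)(1-w\ga).\]
By Lem. \ref{inS} the module $M_w=\La(G)\otimes_{\La(B)}L_w$ is finitely
generated over $\La(H)$. The next lemma is a special case of Weierstrass
division in skew power series rings \cite{V}.

\begin{lemma}\label{free}
The module $L_w$ is isomorphic to $\La(A)$, on which $A$ acts by
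multiplication and $\ga$ acts by $\ga*a={}^\ga a\cdot w^{-1}$.
\end{lemma}
\begin{proof}
On the ring $(\Z/p^k)[A/A^{p^n}]$ the $p^n$-th iterate of the operator
$\ga*$ is multiplication by a principal unit. So this operator has
$p$-power order there, and the formula defines a continuous action of
$B$ on $\La(A)$. The element $1-w\ga$ kills $1$, whence a
$\La(B)$-linear map $L_w\rightarrow\La(A)$. The map
$\La(A)\rightarrow L_w$ is surjective by the argument of Lem. \ref{inS},
and the composite of the two is the identity of $\La(A)$.
\end{proof}

Let $\chi:A\rightarrow\Qb^\times$ be a character of finite order $p^n$,
extended to $\La(A)$. The group generated by $u$ in $(\Z/p^n)^\times$
consists of the classes congruent to $1$ modulo $p^c$. Hence the orbit
of $\chi$ under $\ga$ has
\[q_\chi:=p^{\max(n-c,0)}\]
elements. If $\zeta=\chi(h)$, then $\chi({}^{\ga^i}h)$ for
$0\leq i<q_\chi$ runs once through $\zeta\mu_{q_\chi}$. We put
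\[\Nm_\chi(w):=\prod_{0\leq i<q_\chi}\chi({}^{\ga^i}w).\]
These are the norms which underlie Kato's description \cite{Kat} of
$K_1(\La(B))$.

\begin{lemma}\label{det}
Let $\rho$ be an absolutely irreducible continuous representation of $B$
over a finite extension of $\Q_p$. There are a character $\chi$ of $A$
of finite order, occurring in $\rho|_A$, and a scalar $\beta$ such that
\[\det\Phi_\rho(1-w\ga)=1-\beta\,\Nm_\chi(w)\,\gb^{\,q_\chi}
\qquad\text{for all }w\in 1+\mathfrak m.\]
If $\chi=1$ then $\rho$ is a character and $\beta=\rho(\ga)$.
\end{lemma}
\begin{proof}
Extend scalars to $\Qb$. The characters of $A$ having an eigenvector in
$\rho$ form a nonempty finite set which is permuted by $\ga$. So such a
character $\chi$ is trivial on $h^{u^j-1}$ for some $j\geq 1$, and hence
has finite order. Write $q=q_\chi$. The $\chi$-eigenspace is stable
under $\ga^q$. Choose in it an eigenvector $v$ of $\ga^q$, with
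eigenvalue $\beta$. The vectors $v,\ga v,\dots,\ga^{q-1}v$ belong to
distinct characters of $A$ and span a subrepresentation, so they form a
basis. The operator $\rho(w\ga)$ permutes the lines through them
cyclically. Its $q$-th power is the image of
$w\cdot{}^\ga w\cdots{}^{\ga^{q-1}}w\cdot\ga^q$, which is the scalar
$\beta\Nm_\chi(w)$. Since $\Phi_\rho(1-w\ga)=1-\gb\rho(w\ga)$, the
formula follows.
\end{proof}

Put $r:=(G:HB)(H:H^0)$.

\begin{lemma}\label{spectrum}
We have $\dim V_n(M_w)=rp^{dn}$, and in particular $\rk M_w=r$.
Moreover, $s_n(M_w)$ equals $rp^{(d-1)n}$ times the number of characters
$\chi$ of $A/A^{p^n}$ for which $\Nm_\chi(w)$ is not a root of unity.
\end{lemma}
\begin{proof}
By (\ref{cap}) the group $\bar B=B/A^{p^n}$ is a subgroup of
$\bar G=G/H^n$. Its index is
\[(G:HB)(H:H^nA)=rp^{(d-1)n},\]
and $\La(\bar G)$ is free over $\La(\bar B)$ on a set of coset
representatives. We have
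\[(M_w)_{H^n}=\La(\bar G)\otimes_{\La(\bar B)}(L_w)_{A^{p^n}},\]
and $(L_w)_{A^{p^n}}=\Z_p[A/A^{p^n}]$ by Lem. \ref{free}. This gives the
dimension, and Lem. \ref{harris} gives the rank.

The group $\bar G$ is a semidirect product of a finite group by $\Z_p$,
so its centre is open. Choose $k\geq n$ such that $z=\ga^{p^k}$ is
central in $\bar G$. As a space with an action of $z$, the module
$V_n(M_w)$ is then a sum of $rp^{(d-1)n}$ copies of $\Qb[A/A^{p^n}]$. On
the latter $z$ acts as multiplication by
$\prod_{0\leq i<p^k}{}^{\ga^i}w^{-1}$. Its eigenvalues are therefore the
numbers $\Nm_\chi(w)^{-p^k/q_\chi}$, one for each character $\chi$ of
$A/A^{p^n}$. An eigenvalue of $\ga$ is a root of unity if and only if
its $p^k$-th power is one.
\end{proof}

\section{Elements with trivial values}

We keep the assumptions of section 4 and prove the main result.

For $m\in\N_0$ put
\[\nu_m:=h^{p^{cm}}-h^{-p^{cm}}\in\La(A^{p^{cm}}).\]
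These elements tend to zero in the compact ring $\La(A)$. For any subset
$I\subseteq\N_0$ we may thus define
\[w_I:=\exp\Big(p\sum_{m\in I}\nu_m\Big)\in 1+p\La(A),\qquad
f_I:=1-w_I\ga\in S,\qquad M_I:=M_{w_I}.\]
For a character $\chi$ of $A$ of order $p^n>1$ we call
$\ell(\chi):=\lfloor(n-1)/c\rfloor$ its \emph{level}. The point of the
construction is that $\chi$ detects only the term $\nu_{\ell(\chi)}$.

\begin{lemma}\label{level}
If $\chi=1$ or $\ell(\chi)\notin I$ then $\Nm_\chi(w_I)=1$. If
$\chi\neq 1$ and $\ell(\chi)\in I$ then $\Nm_\chi(w_I)$ equals
$\Nm_\chi(w_{\N_0})$ and is not a root of unity.
\end{lemma}
\begin{proof}
The trivial character kills all $\nu_m$. Let $\chi$ have order $p^n>1$
and write $\zeta=\chi(h)$, $q=q_\chi$. Then
$\Nm_\chi(w_I)=\exp(p\sum_{m\in I}a_m)$ with
\[a_m=\sum_{\eta\in\mu_q}\big((\zeta\eta)^{p^{cm}}-(\zeta\eta)^{-p^{cm}}\big).\]
If $cm<n-c$ then $q$ does not divide $p^{cm}$, and $a_m=0$. Otherwise
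$a_m=q(\zeta^{p^{cm}}-\zeta^{-p^{cm}})$. As $p$ is odd, this is nonzero
exactly when $cm<n$. So $a_m\neq 0$ if and only if $n-c\leq cm<n$, that
is, $m=\ell(\chi)$. Finally, $\exp(pa_{\ell(\chi)})$ has the nonzero
logarithm $pa_{\ell(\chi)}$, so it is not a root of unity.
\end{proof}

Write $I^c=\N_0\setminus I$ and define
\[\xi_I:=\alpha\big(f_I\,f_{I^c}\,(f_\emptyset f_{\N_0})^{-1}\big)\in K_1(\Ls).\]

\begin{proposition}\label{values}
We have $\Phi'_\rho(\xi_I)=1$ for every continuous representation $\rho$
of $G$.
\end{proposition}
\begin{proof}
All four factors lie in $\La(B)$. It therefore suffices to compare their
determinants at a composition factor of $\rho|_B$. Let $\chi$ be as in
Lem. \ref{det}. If $\chi=1$, the four determinants coincide. Otherwise
$\ell(\chi)$ lies in exactly one of $I$ and $I^c$. By Lem. \ref{level}
the numbers $\Nm_\chi(w_I)$ and $\Nm_\chi(w_{I^c})$ are then
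$\Nm_\chi(w_{\N_0})$ and $\Nm_\chi(w_\emptyset)$ in some order. The
claim follows from Lem. \ref{det}.
\end{proof}

\begin{proposition}\label{disjoint}
If $I\setminus I'$ contains arbitrarily long intervals of integers then
$M_I$ and $M_{I'}$ have no generic constituent in common.
\end{proposition}
\begin{proof}
Let $\{a,a+1,\dots,b-1\}\subseteq I\setminus I'$ and put $n=cb$. A
character of $A/A^{p^n}$ of order $>p^{ca}$ has its level in this
interval, and there are $p^{ca}$ other characters. By Lem.
\ref{spectrum} and Lem. \ref{level} both $t_n(M_I)$ and $s_n(M_{I'})$
are therefore at most
\[rp^{(d-1)n}p^{ca}=rp^{dn}p^{-c(b-a)}.\]
Letting $b-a$ tend to infinity we conclude by Prop. \ref{separate}.
\end{proof}

\begin{theorem}\label{main}
Suppose that $(G,H)$ satisfies {\rm (K)}. Then $K_1(\Ls)$ contains a
free abelian subgroup $U$ of rank $2^{\aleph_0}$ with the following
properties.
\begin{enumerate}
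\item $\Phi'_\rho(\xi)=1$ for all $\xi\in U$ and all continuous $\rho$.
\item The maps $\cl$ and $\partial$ are injective on $U$.
\item No element $\xi\neq 1$ of $U$ is weakly integral.
\end{enumerate}
\end{theorem}
\begin{proof}
For $E\subseteq\N_0$ let $I(E)$ be the union of the intervals
$\{k^2,\dots,(k+1)^2-1\}$ with $k\in E$. Then $I(E^c)=I(E)^c$. Call $E$
and $E'$ equivalent if they differ by a finite set. If they are not
equivalent, one of $I(E)\setminus I(E')$ and $I(E')\setminus I(E)$
contains arbitrarily long intervals. So $M_{I(E)}$ and $M_{I(E')}$ have
no generic constituent in common by Prop. \ref{disjoint}.

There are $2^{\aleph_0}$ equivalence classes, and complementation
groups them into pairs. From each pair, except that of $\emptyset$ and
$\N_0$, choose one class and in it one set $E$. Let $\mathcal I$ be the
family of the resulting sets $I(E)$, and let $U$ be generated by the
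$\xi_I$ with $I\in\mathcal I$. Property (1) is Prop. \ref{values}. In
$Z(G)$ we have
\[\cl(\xi_I)=[M_I]+[M_{I^c}]-[M_\emptyset]-[M_{\N_0}].\]
Each $M_I$ has a generic constituent, since its rank is $r>0$. For
$I\in\mathcal I$ this constituent occurs in none of $M_\emptyset$,
$M_{\N_0}$, $M_{J^c}$ ($J\in\mathcal I$) and $M_J$
($I\neq J\in\mathcal I$). Hence the elements $\cl(\xi_I)$,
$I\in\mathcal I$, are linearly independent. This shows that $U$ is free
of the stated rank and proves (2). By Lem. \ref{spectrum} all
$\cl(\xi_I)$ have rank zero, so (3) follows from (2) and Lem.
\ref{effective}.
\end{proof}

\begin{corollary}
If $(G,H)$ satisfies {\rm (K)}, then in each of the four cases of
\cite{CFKSV}, Conj. 4.8 there is an element satisfying {\rm (b)},
{\rm (c)} and {\rm (d)} but not {\rm (a)}. This applies to every open
subgroup of $GL_2(\Z_p)$ without $p$-torsion and to the false Tate
group.
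\end{corollary}

\begin{corollary}
Assume {\rm (K)} and let $\mathcal L\in K_1(\Ls)$. There are
$2^{\aleph_0}$ elements which have the same value as $\mathcal L$ at
every continuous representation and which have pairwise different images
in $K_0(\MH)$.
\end{corollary}
\begin{proof}
Take the coset $\mathcal LU$.
\end{proof}

Remark: The elements of $U$ come from $K_1(\La(G)_S)$, so
$\mu$-invariants play no role. The theorem also survives a finite
extension of the coefficient ring $\Z_p$. Indeed, extending and then
restricting scalars multiplies $\cl$ by the degree, and $Z(G)$ is
torsionfree.

\section{Characteristic elements of modules}

The boundary of an element of $U$ is a difference of two modules. In
this last section we show that the conjecture also fails if one admits
only characteristic elements of modules in $\MH$.

Let $\Delta=\Z_p\rtimes\{\pm 1\}$ be the infinite dihedral $p$-adic
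group. It is the Galois group over $\Q$ of an anticyclotomic
$\Z_p$-extension of an imaginary quadratic field.

\begin{theorem}\label{dihedral}
Let $(G_1,H_1)$ satisfy {\rm (K)} and put $G=G_1\times\Delta$,
$H=H_1\times\Delta$. There is a module $M\in\MH$ such that every
characteristic element $\xi$ of $M$ satisfies
$\Phi'_\rho(\xi)\in\La_O(\Gamma)^\times$ for all continuous $\rho$, but
is not weakly integral.
\end{theorem}
\begin{proof}
Choose $I\in\mathcal I$ as in the proof of Thm. \ref{main}, for the
group $G_1$. Put $f_+=f_If_{I^c}$, $f_-=f_\emptyset f_{\N_0}$ and
$x=f_+f_-^{-1}$. Write $t$ for a generator of $\Z_p\subseteq\Delta$, let
$s\in\Delta$ be an involution, and put $e_\pm=(1\pm s)/2$. For
$f\in\{f_+,f_-\}$ let $X^\pm(f)$ be the module $X=\La(G_1)/\La(G_1)f$
with $t$ acting trivially and $s$ acting by $\pm 1$. Let
\[Y^\pm(f):=\La(G)e_\pm/\La(G)fe_\pm=\La(G)/\La(G)(fe_\pm+e_\mp).\]
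As a module over $G_1\times\Z_p$ this is $X[[t-1]]$. In particular it is
finitely generated over $\La(H)$. The element $\theta=t-t^{-1}$ is a
unit multiple of $t-1$. It commutes with $f$ and satisfies
$e_\mp\theta=\theta e_\pm$. So right multiplication by $\theta$ gives
exact sequences
\[0\longrightarrow Y^\mp(f)\longrightarrow Y^\pm(f)\longrightarrow
X^\pm(f)\longrightarrow 0.\]
Put $M:=X^+(f_+)\oplus X^-(f_-)$. Then
\[[M]=[Y^+(f_+)]-[Y^+(f_-)]+[Y^-(f_-)]-[Y^-(f_+)],\]
so $\xi=\alpha(xe_++x^{-1}e_-)$ is a characteristic element of $M$.

Let $\rho$ be a continuous representation of $G$. The eigenspaces
$\rho_\pm$ of $s$ are representations of $G_1$, and
$\Phi'_\rho(\xi)=D_{\rho_+}(x)D_{\rho_-}(x)^{-1}=1$ by Prop.
\ref{values}. The projection $G\rightarrow G_1$ maps the Ore set of $G$
into that of $G_1$. It preserves weak integrality and sends $\xi$ to
$\alpha(x)=\xi_I$. Hence $\xi$ is not weakly integral by Thm.
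\ref{main}. Any other characteristic element of $M$ differs from $\xi$
by an element of $\alpha(\La(G)^\times)$, which affects neither
assertion.
\end{proof}

We finally show that Artin representations do not detect poles. From now
on $p\geq 5$, $G=GL_2(\Z_p)$ and $H=\{g\in G:\det g\in\mu_{p-1}\}$. Thus
$\Gamma=1+p\Z_p$, and we write $\kappa:G\rightarrow 1+p\Z_p$ for the
projection. Put $u=1+p$ and
\[\ga=\begin{pmatrix}u&0\\0&1\end{pmatrix},\qquad
h=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\ga'=\begin{pmatrix}u^2&0\\0&u^{-1}\end{pmatrix}.\]
Then $\ga h\ga^{-1}=h^u$, and $\ga,\ga'$ have the same image $\gb$, which
generates $\Gamma$. We define $A$ and $B$ as in section 4. Lem.
\ref{free} and Lem. \ref{det} apply to them, since their proofs do not
involve $H^0$.

For a character $\theta$ of $\Z_p^\times$ of finite order let
$W(\theta)$ be the space of locally constant $\Qb$-valued functions
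$\phi$ on the row vectors in $\Z_p^2\setminus p\Z_p^2$ such that
$\phi(av)=\theta(a)\phi(v)$ for $a\in\Z_p^\times$. The group $G$ acts by
$(g\phi)(v)=\phi(vg)$. This representation is induced from the character
$(1,\theta)$ of the upper triangular subgroup. Let $W_n$ be the subspace
of functions depending only on $v$ modulo $p^n$. Let $n_0\geq 1$ be
minimal such that $\theta$ is trivial on $1+p^{n_0}\Z_p$. We use the
following result of Casselman \cite{C}. The representation $W(\theta)$
is multiplicity free, $W_n/W_{n-1}$ is irreducible for $n>n_0$, and
$W_{n_0}$ is irreducible if $\theta\neq 1$.

\begin{lemma}\label{fixed}
Every Artin representation $\rho$ of $G$ satisfies
$\dim\rho^B\leq(p-1)\dim\rho^{\ga'}$.
\end{lemma}
\begin{proof}
We may assume that $\rho$ is irreducible over $\Qb$ and that
$\rho^B\neq 0$. The upper triangular subgroup acts on $\rho^B$ through
characters $(\theta_1,\theta_2)$, where $\theta_1$ is trivial on
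$1+p\Z_p$ and $\theta_1\theta_2$ is the central character of $\rho$.
There are at most $p-1$ such pairs. By Frobenius reciprocity the
multiplicity of $(\theta_1,\theta_2)$ is that of $\rho$ in
$(\theta_1\circ\det)\otimes W(\theta_2/\theta_1)$, which is at most one.
Hence $\dim\rho^B\leq p-1$. Since $\theta_1(\det\ga')=1$, it remains to
show that every irreducible constituent of every $W(\theta)$ has a
nonzero vector fixed by $\ga'$.

As $p\neq 3$, there is a character $\eta$ of $\Z_p^\times$, trivial on
$\mu_{p-1}$, with $\eta(u)^3=\theta(u)$. The roots of unity $\eta(u)$
and $\theta(u)$ have the same order, so $\eta$ and $\theta$ have the
same invariant $n_0$. For $j\geq 0$ define $\phi_j\in W(\theta)$ by
\[\phi_j(a,b)=\theta(b)\,\eta(p^{-j}a/b)\qquad
\text{if }a\in p^j\Z_p^\times,\ b\in\Z_p^\times,\]
and by $\phi_j(a,b)=0$ otherwise. Since $(a,b)\ga'=(u^2a,u^{-1}b)$, the
function $\phi_j$ is fixed by $\ga'$. It is nonzero and lies in
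$W_{n_0+j}$. For $j\geq 1$ it does not lie in $W_{n_0+j-1}$. To see
this, compare its value at $(p^j,1)$ with its value at
$(p^j+p^{j+n_0-1},1)$ if $n_0\geq 2$, and with its value at $(0,1)$ if
$n_0=1$. This settles the constituents $W_n/W_{n-1}$, and also $W_{n_0}$
if $\theta\neq 1$. If $\theta=1$ then $n_0=1$, and $\ga'$ acts trivially
on $W_1$.
\end{proof}

\begin{theorem}\label{artin}
Let $p\geq 5$ and $G=GL_2(\Z_p)$. There is a module $M\in\MH$ such that
every characteristic element $\xi$ of $M$ satisfies
$\Phi'_\rho(\xi)\in\La_O(\Gamma)$ for all Artin representations $\rho$,
while $\xi(\rho_{\rm st}\otimes\kappa)=\infty$ for the standard
representation $\rho_{\rm st}$. So in both integrality cases {\rm (d)}
implies none of {\rm (a)}, {\rm (b)} and {\rm (c)}.
\end{theorem}
\begin{proof}
Let $\omega=(h^u-1)/(h-1)\in\La(A)$. Its augmentation is $u$, so
$\omega\in 1+\mathfrak m$. In the module $L_1=\La(A)$ we have
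$\ga*(h-1)=\omega(h-1)$. By Lem. \ref{free} the augmentation ideal of
$\La(A)$ is thus a submodule isomorphic to $L_{\omega^{-1}}$, and the
quotient is the trivial module $\Z_p$. The ring $\La(G)$ is flat over
$\La(B)$ (\cite{B}, Lem. 4.5). Hence $P=\La(G)\otimes_{\La(B)}\Z_p$ lies
in $\MH$ and has the characteristic element $\alpha(x)$, where
\[x=(1-\ga)(1-\omega^{-1}\ga)^{-1}.\]
The element $f=1-u^{-1}\ga'$ belongs to $S$ by Lem. \ref{inS}. We put
\[M:=P\oplus(\La(G)/\La(G)f)^{p-1},\qquad\xi:=\alpha(xf^{p-1}).\]
By (\ref{loc}) it suffices to treat this characteristic element.

For $\chi\neq 1$ of finite order the product $\Nm_\chi(\omega)$
telescopes to
\[(\zeta^{u^q}-1)/(\zeta-1)=1,\qquad\zeta=\chi(h),\quad q=q_\chi.\]
For $\chi=1$ it equals $u$. Lem. \ref{det} therefore gives, for every
continuous $\rho$,
\begin{equation}\label{formula}
\Phi'_\rho(\xi)=\prod_\beta\frac{1-\beta\gb}{1-u^{-1}\beta\gb}\cdot
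\prod_{\beta'}(1-u^{-1}\beta'\gb)^{p-1}.
\end{equation}
Here $\beta$ runs through the values at $\ga$ of those composition
factors of $\rho|_B$ which are trivial on $A$, and $\beta'$ runs through
the eigenvalues of $\rho(\ga')$.

Let $\rho$ be an Artin representation. Then the $\beta$ are the
eigenvalues of $\ga$ on $\rho^A$, and they are $p$-power roots of unity.
Given $\beta$, let $\psi$ be the character of $\Gamma$ with
$\psi(\gb)=\beta^{-1}$. The multiplicity of $\beta$ in the first product
is $\dim(\rho\otimes\psi)^B$, and its multiplicity among the $\beta'$ is
$\dim(\rho\otimes\psi)^{\ga'}$. By Lem. \ref{fixed} all denominators in
(\ref{formula}) cancel. So $\Phi'_\rho(\xi)$ is a polynomial in $\gb$
with integral coefficients.

For $\rho=\rho_{\rm st}\otimes\kappa$ we have $\beta\in\{u^2,u\}$ and
$\beta'\in\{u^3,1\}$. Then (\ref{formula}) reads
\[\Phi'_\rho(\xi)=\frac{1-u^2\gb}{1-\gb}\,
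(1-u^2\gb)^{p-1}(1-u^{-1}\gb)^{p-1},\]
which has a pole at $\gb=1$. Thus (b) and (c) fail. So does (a), because
$\Phi_\rho$ maps $\La(G)[1/p]$ to matrices over $\La_O(\Gamma)[1/p]$.
\end{proof}

The conclusion of Thm. \ref{artin} concerns only the values of $\xi$. It
therefore remains valid after dividing $K_1(\Ls)$ by the common kernel
of the maps $\Phi'_\rho$. The module $P$ in its proof is pseudo-null.
That such modules can have nontrivial Akashi series was observed in
\cite{CSS}.

We have not determined all groups for which the conjecture fails. For
instance, nilpotent groups and the units of a quaternion division
algebra do not satisfy (K). Our examples also leave open whether the
characteristic elements of Selmer groups are integral. They show that
this cannot be deduced from the values alone.

\end{document}
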